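\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Specific Heat of an Isolated Bose Gas with Discrete Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The heat capacity of $N$ bosons isolated in a three-dimensional harmonic trap is
derived rigorously from the exact number of states. For large $N$, and at all energies
above a fixed number of quanta, it has exactly two turning points: a maximum, below
$T_c$ by a relative amount asymptotic to $0.244\sqrt{\ln N/N}$, and a shallow minimum
at $k_BT\simeq 9Nh\nu/4$. Its shape in the critical region is found in closed form and
differs from the canonical one. The proposed second critical temperature
$T_d\propto N^{1/3}/\ln N$ does not occur. Interactions are not included.
\end{abstract}

\maketitle

The prediction of Bose-Einstein condensation grew out of a count of the states
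available to identical particles \cite{Bos,Ein}. Atoms in a trap come close to the
conditions of that count: their number $N$ is finite, their spectrum is discrete, and
they are so well isolated that microcanonical fluctuations of the condensate have been
observed \cite{Chr}. Fixing both $N$ and the energy $E$ is nevertheless the hardest
way to treat even the ideal gas \cite{Kruk}.

Celeghini and Rasetti \cite{CR} asked what the postulates of Gibbs and Bose alone imply
in this setting. They maximized an analytically continued statistical weight, and took
the temperature from the Shannon entropy of the resulting occupation fractions. Their
numerical solution has a specific heat equal to $3k_B$ above $T_c$, nearly zero just
below $T_c$, and sharply peaked at a second temperature $T_d\propto N^{1/3}/\ln N$.

The most complete results concern a gas in contact with a reservoir. The maximum of the
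grand canonical specific heat has long served to locate the transition \cite{KT}. In
the canonical ensemble the critical region was resolved by Kocharovsky, Kocharovsky and
Tarasov \cite{KK,TKK}, who traced its shape to a cut-off in the distribution of the
excited atoms. Canonical limit laws and large deviations for the condensate below $T_c$
are proved in \cite{CD,DL}. For the isolated gas, Navez {\sl et al.} \cite{Nav} found
the variance of the condensate below $T_c$. When $N$ is unrestricted, the number of
states and the limit law of the number of excited atoms belong to the theory of
weighted partitions \cite{GS,Mut}. The microcanonical specific heat has been computed
for given $N$ \cite{GH,CMZ}, and a recent contour method gives condensate statistics
numerically for very large $N$ \cite{Aug}.

Here we determine where the microcanonical specific heat rises and where it falls, from
the condensed to the classical regime. This requires the sign of an expression
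containing the third difference of the entropy, which neither a limit law nor a leading
asymptotic formula controls. To our knowledge it has not been obtained before.

We set $k_B=h\nu=1$. Level $k=0,1,\dots$ has multiplicity $g_k=(k+1)(k+2)/2$, and the
integer $E$ is measured from the ground state. Let $\Omega(N,E)$ be the number of
$N$-boson states of energy $E$, all equally probable, and let $S=\ln\Omega$. Temperature
and heat capacity are defined without any coarse graining:
\begin{equation}
\frac1{T(E+\frac12)}=S(E+1)-S(E),\qquad
\frac1{C(E)}=T(E+\tfrac12)-T(E-\tfrac12). \label{def}
\end{equation}
For $N\ge E$ the count does not depend on $N$, and we call it $\Omega_\infty(E)$. The
excited levels enter through
\begin{equation}
F(\alpha,\beta)=-\sum_{k\ge1}g_k\ln\bigl(1-e^{-\alpha-\beta k}\bigr),\qquad
F_{mn}=(-1)^{m+n}\beta^n\,\partial_\alpha^m\partial_\beta^nF .
\end{equation}
Given $E$, solve $F_{01}(0,\beta)=\beta E$ for $\beta$, and at the point $(0,\beta)$ put
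\begin{equation}
N_c=F_{10},\quad \sigma^2=\frac{F_{02}}{\beta^2},\quad
\tau^2=F_{20}-\frac{F_{11}^2}{F_{02}},\quad
\rho=\frac{F_{11}}{\beta\sigma\tau},\quad x=\frac{N-N_c}{\tau}. \label{x}
\end{equation}
Thus $x$ is the excess of atoms over saturation, in units of the standard deviation
found in \cite{Nav}. We define $T_c$ by $F_{10}(0,1/T_c)=N$, so that
$T_c\sim(N/\zeta(3))^{1/3}$. We write $\Phi$ for the standard normal distribution
function, and
\[
\gamma=\frac{12\zeta(4)}{\zeta(3)}\approx10.80,\qquad
\rho_*^2=\frac{3\zeta(3)^2}{4\zeta(2)\zeta(4)-3\zeta(3)^2}\approx1.556 .
\]

The results come first and their proofs afterwards. There are absolute constants $E_0$
and $N_0$ such that the following statements hold for $E\ge E_0$ and $N\ge N_0$.

1) $T$ and $C$ are positive. As $E$ grows, $C$ increases strictly to a maximum, then
decreases strictly to a minimum, and then increases strictly. It has no other turning
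point. (At a turning point two adjacent values may coincide.)

2) Whenever $E\to\infty$ and $x\to+\infty$ one has $C\sim12\zeta(4)T^3$. At temperatures
of order $N^{1/3}/\ln N$ the specific heat $C/N$ is increasing and of order
$(\ln N)^{-3}$. The spike at $T_d$ and the plateau above it are therefore not
consequences of the two postulates: they are absent when the entropy is $\ln\Omega$.

3) For bounded $x$ and $N\to\infty$ the curve $C(T)$ is given parametrically by
\begin{equation}
\frac CN=\frac{\gamma}{1-\rho_*^2(\ln\Phi)''(x)}+o(1),\qquad
\frac{T_c-T}{T_c}=\frac{x-\rho_*^2(\ln\Phi)'(x)+o(1)}{\rho_*\sqrt{\gamma N}} .
\label{cross}
\end{equation}
It joins the familiar values $\gamma$ and $\gamma/(1+\rho_*^2)\approx4.23$. In the
canonical theory \cite{KK,TKK} the second logarithmic derivative of the distribution
function enters $C$ linearly. In the isolated gas it enters $1/C$ linearly.

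4) The maximum has height $(\gamma+o(1))N$ and lies outside every bounded range of $x$,
at the positive $x$ with
\begin{equation}
x^2=\ln N+2\ln\ln N+\ln\frac{\gamma\rho_*^6}{18\pi}+o(1),\qquad\text{whence}\qquad
\frac{T_c-T_{\max}}{T_c}\sim\frac1{\rho_*\sqrt\gamma}\sqrt{\frac{\ln N}{N}} .
\label{peak}
\end{equation}
The coefficient is $1/(\rho_*\sqrt\gamma)\approx0.244$.

5) The minimum lies at $T_{\min}=9N/4+O(1)$, where $C=3N-1-4/(243N)+O(N^{-2})$. Beyond
it $C$ tends to $3N-1$. Discreteness thus does produce a second characteristic
temperature, but far above $T_c$. It marks the balance between two familiar
corrections, that of exchange and Einstein's correction to equipartition \cite{Ein07}.

6) For any fixed $X$, uniformly in $x\ge-X$ and in the integer $m\ge0$, the ground state
occupation obeys
\begin{equation}
{\rm Prob}(n_0\ge m)=\frac{\Phi(x-m/\tau)}{\Phi(x)}+O(E^{-3/8}\ln E). \label{law}
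\end{equation}
This is the microcanonical form of the cut-off law of \cite{KK}, with an error bound.

7) Let the trap have three fixed integer frequencies $\omega_i$ with greatest common
divisor $1$, and let $g_k$ be its multiplicities. Then 1), 3), 4) and 6) hold for
$E\le e^{\sqrt N}$, with $E_0$ and $N_0$ depending on the trap, and
$T_{\min}=27\,\omega_1\omega_2\omega_3N/[4(\omega_1^2+\omega_2^2+\omega_3^2)]+O(1)$.

We turn to the proofs. They start from the Darwin-Fowler integral, with the pole of the
ground state kept apart as in \cite{HK}. We evaluate it at complex energies, so that
Cauchy's inequalities allow the error terms to be differentiated. Below, $c$ and $K$ are
positive constants that may change from line to line, $A\asymp B$ means $c\le A/B\le K$,
and $L_n=\sum_{j\ge1}e^{-j\alpha}/j^n$.

Two estimates on $F$ are needed. For $m+n\ge1$,
\[
F_{mn}=\sum_{k\ge1}g_k(\beta k)^n\sum_{j\ge1}j^{m+n-1}e^{-j(\alpha+\beta k)},
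\]
and the inner sum is $\asymp e^{-s}(1+s^{-m-n})$ with $s=\alpha+\beta k$. For $m\le2$
and $\alpha\ge0$, $e^\alpha\beta^3F_{mn}$ is therefore a Riemann sum in $t=\beta k$. Its
terms are dominated by $K(1+t)^{n+2}e^{-t}$ and are equicontinuous on compact subsets of
$t>0$. As $\beta\to0$ this gives the first of the relations
\begin{equation}
F_{mn}\sim\frac{(n+2)!}{2\beta^3}\,L_{4-m},\qquad
F_{30}\asymp\frac{e^{-\alpha}\ell}{\beta^3},\qquad
\ell=\ln\Bigl(2+\frac1{\alpha+\beta}\Bigr). \label{F}
\end{equation}
It is uniform in $\alpha\ge0$ for $m\le2$, and also for $m=3$ if $\alpha$ stays away
from $0$. The second follows by summing $k^2e^{-s}(1+s^{-3})$. The corresponding upper
bounds persist for $\alpha\ge-\beta/2$. At complex arguments a derivative of $F$ is
bounded in modulus by its modulus at the real parts. Since $L_3^2\le L_2L_4$, we also
have $F_{20}F_{02}-F_{11}^2\asymp e^{-2\alpha}\beta^{-6}$. In (\ref{x}), therefore,
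$E\asymp\beta^{-4}$, $\tau^2\asymp N_c\asymp\beta^{-3}$, $\beta^2\sigma^2\sim\gamma N_c$
and $\rho\to\rho_*$.

The second estimate, for small $\beta$, $\alpha>-\beta$ and $|u|,|v|\le\pi$, is
\begin{equation}
F(\alpha,\beta)-{\rm Re}\,F(\alpha+iu,\beta+iv)\ge
c\,e^{-\alpha}\beta^{-3}\min(1,\,u^2+v^2/\beta^2). \label{arc}
\end{equation}
To see it, expand the logarithms in $F$. Every power contributes a nonnegative amount
to the left side, and the first powers contribute
\[
e^{-\alpha}\Bigl[\frac{1-{\rm Re}(e^{-iu}w^3)}{(1-e^{-\beta})^3}-(1-\cos u)\Bigr],
\qquad w=\frac{1-e^{-\beta}}{1-e^{-\beta-iv}} .
\]
From $|w|^{-2}=1+\sin^2(v/2)/\sinh^2(\beta/2)$ we get $1-|w|^3\ge c\min(1,v^2/\beta^2)$.
This suffices unless $|v|/\beta$ is less than a small multiple of $|u|$. In that case
$|w^3-1|\le K|v|/\beta$ gives
$1-{\rm Re}(e^{-iu}w^3)\ge\frac12|1-e^{-iu}w^3|^2\ge cu^2$. The term $1-\cos u$ is
negligible in both cases.

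Now let $\alpha'=\alpha+iu$, $\beta'=\beta+iv$ and
$\Psi=F(\alpha',\beta')+\alpha'N+\beta'E'$. For integer $E'$, Cauchy's formula and the
residue at $\alpha'=0$ give
\begin{equation}
\frac1{4\pi^2}\int_{-\pi}^\pi\!\int_{-\pi}^\pi\frac{e^\Psi\,du\,dv}{1-e^{-\alpha'}}=
\begin{cases}\Omega(N,E'),&\alpha>0,\\
\Omega(N,E')-\Omega_\infty(E'),&-\beta<\alpha<0,\end{cases} \label{DF}
\end{equation}
where $\Omega_\infty(E')=(2\pi)^{-1}\int_{-\pi}^\pi e^{F(0,\beta')+\beta'E'}dv$. For each
$E$ we shall choose a contour and keep only $|v|\le\beta$ in these integrals. This
defines an entire function $\widetilde\Omega(E')$, real on the real axis. Put
\[
\bar S(E')=\int_{-1/2}^{1/2}\ln\widetilde\Omega(E'+t)\,dt,\qquad
\theta=\frac1{\bar S'},\qquad D(E)=\frac1{C(E+1)}-\frac1{C(E)} .
\]
Wherever we use this construction, the discarded part is, relative to $\Omega$, smaller
than any power of $1/E$ at the integers $|E'-E|\le3$. Up to such errors $T=\theta$ at
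half-integers. Hence $1/C(E)$, $D(E)$ and $D(E+1)-D(E)$ are averages, with nonnegative
weights, of $\theta'$, $\theta''$ and $\theta'''$ over $[E-3,E+3]$. Statement 1) is thus
a matter of the sign of
\begin{equation}
\bar S'^2\,\theta''=2\bar S''^2/\bar S'-\bar S''' . \label{sign}
\end{equation}
We find this sign in four consecutive ranges of energy, (a) to (d). The constants
$\lambda$, $\alpha_1$, $\delta_0$, $X$ met below, and then $E_0$ and $N_0$, are fixed in
that order.

(a) The first range is $x\ge-X$, where $X$ may be any fixed positive number. Take $\beta$
as in (\ref{x}) and put $\epsilon=\beta^{3/2}\ln(1/\beta)$. For the moment $N\ge0$ is
arbitrary. Choose $\alpha=-1/\tau$ if $x\ge0$ and $\alpha=1/\tau$ if $x<0$, and set
\[
E'=E+\sigma y,\qquad \xi=\tau\alpha',\qquad \eta=i\sigma v+\rho\xi ,
\]
with $y$ complex and $|y|\le1$. For $|u|,|v|/\beta\le\beta^{5/4}$, Taylor's formula and
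(\ref{F}) give
\[
\Psi=F(0,\beta)+\beta E'+\xi(x-\rho y)+\eta y+\tfrac12(\xi^2+\eta^2)
+O\bigl(\epsilon(|\xi|+|\eta|)^3\bigr).
\]
The remainder is $o(1)$ there, and $(1-e^{-\alpha'})^{-1}=(\tau/\xi)(1+O(|\xi|/\tau))$.
On the whole contour $|e^{\xi x}|=e^{-|x|}$. By (\ref{arc}) the rest of the contour
carries a further factor $e^{-c\beta^{-1/2}}$, even after allowing for the growth
$e^{\sigma|vy|}$ on $|v|\le\beta$.

The Gaussian integral over ${\rm Im}\,\eta$ equals $\sqrt{2\pi}\,e^{-y^2/2}$. That over
${\rm Im}\,\xi$, with the factor $1/\xi$, equals $2\pi\Phi(x-\rho y)$ for $\alpha>0$ and
$2\pi[\Phi(x-\rho y)-1]$ for $\alpha<0$. In $\Omega_\infty$ we retain also the cubic term
$-\kappa\eta^3/6$, where
\[
\kappa=F_{03}/F_{02}^{3/2}\sim5/(\beta\sigma),
\]
and the remainder in the exponent is then $O(\beta^3|\eta|^4)$. Both signs of $x$ lead to
\begin{equation}
\widetilde\Omega=\frac{e^{F(0,\beta)+\beta E'-y^2/2}}{\sqrt{2\pi}\,\sigma}
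\Bigl\{\Bigl[1+\frac\kappa6(y^3-3y)\Bigr]\Phi(x-\rho y)
+O\bigl(\epsilon e^{-|x|}+\beta^3\bigr)\Bigr\}. \label{A}
\end{equation}
At $y=0$ this says that $\Omega/\Omega_\infty=\Phi(x)+O(\epsilon)$ for all $N$. Removing
$m$ atoms from the ground state shows that
${\rm Prob}(n_0\ge m)=\Omega(N-m,E)/\Omega(N,E)$, and 6) follows.

For $x\ge-X$ the braces in (\ref{A}) stay away from zero on a disc $|y|\le c(X)$. Up to
an additive constant, $U(y)=\bar S(E+\sigma y)-\beta\sigma y$ is there
\[
U=-\tfrac12y^2+\tfrac16\kappa(y^3-3y)+\ln\Phi(x-\rho y)+O(\epsilon e^{-x}+\beta^3).
\]
The averaging in $\bar S$ costs only $O(\sigma^{-2})$. The error is holomorphic, so its
derivatives at $|y|\le3/\sigma$ obey the same bound. The derivatives of $\ln\Phi$ are
$O(e^{-x})$. Substituting $\bar S'=\beta+U'/\sigma$ in $\theta$ and its derivatives, we
obtain on $[E-3,E+3]$
\begin{align}
\sigma^2\bar S'^2\theta'&=1-\rho^2(\ln\Phi)''(x)+O(\epsilon), \label{A1}\\
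\sigma^3\bar S'^2\theta''&=\rho^3(\ln\Phi)'''(x)-\frac{3+o(1)}{\beta\sigma}
+O(\epsilon e^{-x}), \label{A2}\\
\sigma^4\bar S'^2\theta'''&=-\rho^4(\ln\Phi)''''(x)+O(\epsilon e^{-x}+\beta^3). \label{A3}
\end{align}
The middle term of (\ref{A2}) comes from $2/(\beta\sigma)-\kappa$, and its $o(1)$ refers
to $E\to\infty$, uniformly in $N$.

Sampford's inequalities \cite{Sam} state that $-1<(\ln\Phi)''<0$ and $(\ln\Phi)'''>0$ on
the whole real line. Hence (\ref{A1}) gives $C>0$, the asymptotic formula in 2), and the
first part of (\ref{cross}). Moreover $T=\beta^{-1}[1-U'/(\beta\sigma)+O(\beta^3)]$. For
$x=O(\sqrt{\ln N})$, the relations $N-N_c=\tau x$ and
$\beta\partial_\beta F_{10}=-F_{11}=-\rho\beta\sigma\tau$ give
$1-1/(\beta T_c)\sim x/(\rho\beta\sigma)$. These two formulas yield the second part of
(\ref{cross}), and they turn the first part of (\ref{peak}) into the second.

To locate the maximum, note that $dx/dE=-\rho/\sigma-x\,d\ln\tau/dE$, where
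$d\ln\tau/dE\sim3/(2\beta\sigma^2)$ by (\ref{F}). So $x$ decreases with $E$ as long as
$x\ge-X$. As $x\to+\infty$ we have $(\ln\Phi)'''\sim x^2\Phi'(x)$ and
$(\ln\Phi)''''\sim-x^3\Phi'(x)$. Let $x_\pm=(\ln N\pm3\ln\ln N)^{1/2}$.

For $x\ge x_+$ we have $\beta\sigma\le K\sqrt N$, the middle term of (\ref{A2})
dominates, and $D<0$. For $-X\le x\le x_-$ we have $N_c\sim N$. The first term of
(\ref{A2}) is then at least $cN^{-1/2}(\ln N)^{5/2}$ and the others are
$O(N^{-1/2}\ln N)$, so $D>0$. For $x_-\le x\le x_+$ the first term of (\ref{A3}) is at
least $cN^{-1/2}$ and the error is $o(N^{-1/2})$, so $D$ is strictly increasing. Thus $D$
changes sign exactly once. By (\ref{A2}) it does so where
$\rho_*^3x^2\Phi'(x)\sim3/\sqrt{\gamma N}$. With (\ref{A1}) this proves 4).

The next two ranges use the saddle point method in the following form. Let $Q$ be a real
symmetric $2\times2$ matrix with eigenvalues in $[1/K_0,K_0]$. On the polydisc
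$|w_1|,|w_2|<1$ let $f(w)=\frac12w\cdot Qw+r(w)$ and $a(w)$ be holomorphic, with
$1/K_0\le|a|\le K_0$ and $|r|\le r_0$. If $r_0$ is small enough in terms of $K_0$, then
$f$ has a unique critical point $w_*$ with $|w_*|\le\frac14$, and uniformly as
$\Lambda\to\infty$
\begin{equation}
\int_{[-\frac12,\frac12]^2}a(is)\,e^{\Lambda f(is)}d^2s=
\frac{2\pi\,a(w_*)\,e^{\Lambda f(w_*)}}{\Lambda\sqrt{\det f''(w_*)}}
\bigl[1+O(\Lambda^{-1})\bigr]. \label{sad}
\end{equation}
Indeed, $w\mapsto-Q^{-1}\nabla r(w)$ is a contraction. Its fixed point $w_*$ is $O(r_0)$
and depends holomorphically on any holomorphic parameters. Translate the square by
$w_*$. On the surface swept by its edges ${\rm Re}\,[f-f(w_*)]\le-c$. On the translated
square $f(w_*+is)-f(w_*)=-\frac12s\cdot f''(w_*)s+O(r_0|s|^3)$ has real part at most
$-c|s|^2$. Laplace's expansion, in which the odd terms cancel, then gives (\ref{sad}).

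(b) Let $x<-X$ and $E\le e^{\sqrt N}$. From now on $(\alpha,\beta)$ denotes the solution
of $F_{10}=N$, $F_{01}=\beta E$. To see that it exists, increase $\alpha$ from $0$ at
fixed $E$. Then $\beta$ decreases, and $F_{10}\asymp E^{3/4}e^{-\alpha/4}$ decreases from
$N_c$ to $0$ at the rate $F_{20}-F_{11}^2/F_{02}\asymp F_{10}$. With
$\delta=\min(\alpha,1)$ this also gives $|x|\asymp\delta E^{3/8}$. Consequently
\begin{equation}
N\asymp e^{-\alpha}\beta^{-3}\asymp\beta E,\qquad E\ge cN^{4/3},\qquad
N\delta^2\ge c\min(X^2,N). \label{size}
\end{equation}
At fixed $N$, differentiation of the two equations gives $d\alpha/dE\asymp1/E$ and
$-d\beta/dE\asymp\beta/E$.

For a small constant $\lambda$ put
\[
\alpha'=\alpha+\lambda\delta w_1,\qquad \beta'=\beta(1+\lambda\delta w_2),\qquad
\Lambda=\lambda^2\delta^2N,
\]
and let $E'$ vary in the disc $|E'-E|\le\lambda^2\delta E$. On the polydisc the third
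derivatives of $F$ in $(\alpha',\beta'/\beta)$ are $O(N\ell)$, and $\delta\ell\le K$. So
(\ref{sad}) applies to $f=(\Psi-\Psi|_{w=0})/\Lambda$ and
$a=(1-e^{-\alpha})/(1-e^{-\alpha'})$, with $r_0=O(\lambda)$. By (\ref{size}), $\Lambda$ is
as large as we wish.

Outside the square $|v\,{\rm Im}\,E'|\le K\lambda N(u^2+v^2/\beta^2)$. By (\ref{arc}) the
rest of $\widetilde\Omega$ is therefore of relative size $O(e^{-c\Lambda})$. The part
discarded from (\ref{DF}) is of relative size $O(Ee^{-cN})$, as required. If
$(\alpha_*,\beta_*)$ is the critical point of $\Psi$ and $s(E')$ its critical value, then
\begin{equation}
\bar S=s+W,\qquad
W=-\ln(1-e^{-\alpha_*})-\tfrac12\ln\det F''(\alpha_*,\beta_*)-\ln2\pi+O(\Lambda^{-1}).
\label{B}
\end{equation}
The averaging in $\bar S$ costs $O(N/E^2)$, which is included in the error.

Here $s'=\beta_*$. The variation of $W$ over the disc is bounded, so
$W^{(n)}=O((\delta E)^{-n})$ near its center. Hence $\bar S'$ and $\bar S''$ equal $s'$
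and $s''$ up to factors $1+O(\Lambda^{-1})$, and $T,C>0$. Formula (\ref{sign}) becomes
\begin{equation}
\bar S'^2\theta''=-\frac{\beta^2}{C_0^2}\frac{dC_0}{dE}-W'''
+O\Bigl(\frac N{\Lambda E^3}\Bigr),\qquad
C_0=\frac{dE}{d(1/\beta)}=F_{02}-\frac{F_{11}^2}{F_{20}}\asymp N. \label{B2}
\end{equation}
Range (b) is $\alpha\le\alpha_1$, where $\alpha_1$ is the constant required in (c). We
show that (\ref{B2}) is positive there.

Consider first the limit of $C_0/N$ given by (\ref{F}). Its derivative is
\[
\frac d{d\alpha}\Bigl(\frac{12L_4}{L_3}-\frac{9L_3}{L_2}\Bigr)
=\frac{12A_3}{L_3^2}-\frac{9A_2}{L_2^2},\qquad
A_n=L_{n+1}L_{n-1}-L_n^2=\sum_{i<j}\frac{(j-i)^2e^{-(i+j)\alpha}}{(ij)^{n+1}} .
\]
The ratio $A_2/A_3$ is the mean of $ij$ under the weights that make up $A_3$, and
$ij\ge1+m$ for $m=j-i$. At fixed $i$ the weight of $m$ is proportional to
$e^{-m\alpha}/m^2$ times the increasing function $[m/(m+i)]^4$. The mean of $m$ is thus
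at least $L_1/L_2$. Termwise comparison gives $L_1-L_2\ge2(L_2-L_3)$. With $\mu=L_2/L_3$
we conclude that $A_2/A_3\ge4-2/\mu$.

Since $A_2>0$, $\mu$ decreases with $\alpha$, so $1<\mu\le\zeta(2)/\zeta(3)<1.37$. On this
interval $(4-2/\mu)/\mu^2$ is decreasing and exceeds $1.35$. Hence
$A_2/L_2^2\ge1.35\,A_3/L_3^2$, and the derivative above is at most $-A_2/(9L_2^2)<0$.

For the discrete sums, the derivative at fixed $N$ is
$d/d\alpha=\partial_\alpha-(F_{20}/F_{11})\beta\partial_\beta$, where
$\partial_\alpha F_{mn}=-F_{m+1,n}$ and $\beta\partial_\beta F_{mn}=nF_{mn}-F_{m,n+1}$.
The limiting forms in (\ref{F}) obey the same rules. So $N^{-1}dC_0/d\alpha$ converges to
the negative derivative just computed, uniformly on compact subsets of $\alpha>0$. Near
$\alpha=0$ we use instead $dC_0/d\alpha=-(F_{11}/F_{20})^2F_{30}+O(N)$, in which
$F_{30}\asymp N\ell$ dominates. Altogether $dC_0/d\alpha\le-cN$ on $0<\alpha\le\alpha_1$.
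The first term of (\ref{B2}) is thus at least $cN/E^3$, and it dominates the last one if
$X$ is large.

It remains to treat $W'''$. If $\alpha\ge\delta_0$, with $\delta_0$ a small constant, then
$W'''=O(E^{-3})$ is negligible for large $N$. If $\alpha<\delta_0$, then $\delta=\alpha$,
and $F''(\alpha_*,\beta_*)$ varies over the disc by a relative amount $O(\delta\ell)$.
Writing $\dot\alpha=d\alpha/dE$, we get
$\alpha_*=\alpha+\dot\alpha(E'-E)+O(\delta^2\ell)$ and
\[
W={\rm const}-\ln[\alpha+\dot\alpha(E'-E)]+O(\delta\ell+\Lambda^{-1}).
\]
Cauchy's inequality now gives
$-W'''=2(\dot\alpha/\alpha)^3[1+O(\delta\ell+\Lambda^{-1})]$, which is positive for small
$\delta_0$ and large $X$. So $D>0$ throughout (b).

(c) Let $\alpha>\alpha_1$ and $E\le e^{\sqrt N}$. The two terms of (\ref{sign}) now cancel
to leading order. We need errors that vanish together with $\chi=\beta^2+N\beta^3$, which
is small when $\alpha_1$ and $N$ are large. Keep the polydisc and the disc of (b), with
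$\delta=1$, and put $p=e^{-\alpha'+3\beta'/2}/\beta'^3$ and ${\cal E}=E'+3N/2$. Summing
over the levels, the ground state included, turns the integrand of (\ref{DF}) into
$e^{\Psi_0+G}$, where
\begin{align*}
\Psi_0&=p-N\ln p-3N\ln\beta'+\beta'{\cal E},\\
G&=\sum_{j\ge1}\frac{(p\beta'^3)^j}{j\,[2\sinh(j\beta'/2)]^3}-p
=-\frac{p\beta'^2}8+\frac{p^2\beta'^3}{16}+O(N\chi^2).
\end{align*}
The critical point of $\Psi_0$ is $p=N$, $\beta'=b$, with $b=3N/{\cal E}$.

Let $I(t)$ be the integral of $e^{\Psi_0+tG}$ over the square. Its exponent differs from
$\Psi$ by $O((1+|t|)N\chi)$, so (\ref{sad}) applies for all complex $|t|\le c/\chi$. It
splits $\ln I(t)-\ln I(0)$ into two holomorphic functions of $t$ that vanish at $0$. The
first, the change of the critical value, is $O(N)$, and its derivative at $0$ is the value
of $G$ at $p=N$, $\beta'=b$. The second is $O(1)$. Cauchy's inequalities in $t$ give
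\[
\ln I(1)-\ln I(0)=-\frac{Nb^2}8+\frac{N^2b^3}{16}+O(N\chi^2+\chi).
\]
Next, $d\alpha'\wedge d\beta'=-dp\wedge d\beta'/p$, and at fixed $p$ we have
$\partial_{\beta'}(\beta'e^{\Psi_0})=(\beta'{\cal E}-3N+1)e^{\Psi_0}$. By Stokes' theorem
$({\cal E}\partial_{\cal E}-3N+1)I(0)$ is an integral over the boundary of the square,
and so it is $O(e^{-cN})|I(0)|$. As $e^{-cN}\ll\chi$ in this range, we have on the disc
\begin{equation}
\bar S={\rm const}+(3N-1)\ln{\cal E}-\frac{Nb^2}8+\frac{N^2b^3}{16}+O(N\chi^2+\chi).
\label{C}
\end{equation}
The cost $O(N/E^2)$ of the averaging is again included in the error.

The disc has radius $\asymp E$, and $\partial_{\cal E}=-(b^2/3N)\partial_b$. With
$R=\chi^2+\chi/N$, differentiation of (\ref{C}) gives
\begin{align*}
\theta&=\frac{\cal E}{3N-1}-\frac b{12}+\frac{Nb^2}{16}+O(R/b),&
\theta'&=\frac1{3N-1}+\frac{b^2}{36N}-\frac{b^3}{24}+O(R/N),\\
\theta''&=\frac b{54N^2}\Bigl[\frac94Nb^3-b^2+O(R)\Bigr],&
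\theta'''&=\frac{b^2}{54N^3}\bigl[b^2-3Nb^3+O(R)\bigr].
\end{align*}
Here $\chi\asymp b^2+Nb^3$, and the implied constants do not depend on $\alpha_1$. For
$\alpha_1$ and $N$ large, therefore, $D>0$ when $Nb\ge1/2$ and $D<0$ when $Nb\le2/5$. In
between, $R=O(N^{-3})$ and $\theta'''<0$. So $D$ changes sign exactly once, at
$Nb=4/9+O(1/N)$. The formulas for $\theta$ and $\theta'$ then give the values stated in 5).

(d) Let $E>e^{\sqrt N}$, so that any fixed power of $N$ is $E^{o(1)}$. Counting the orbits
of the permutation group gives $N!\,\Omega=\sum_\pi P_\pi(E)$. Here $P_\pi$ is the
coefficient of $q^E$ in $\prod(1-q^l)^{-3}$, the product running over the cycle lengths
$l$ of the permutation $\pi$. The identity contributes $P=\binom{E+3N-1}{3N-1}$. At most
$N^{2k}$ permutations have $N-k$ cycles, and each of them has $P_\pi\le(3N/E)^{3k}P$.
Those with $k\ge2$ thus contribute $O(E^{-6+o(1)})P$ in total.

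For a transposition and $j\le3$, the backward difference $\Delta^jP_\pi$ is a coefficient
of $(1-q)^{6+j-3N}(1-q^2)^{-3}$. It therefore lies between $0$ and $(3N/E)^{3+j}P$. Also
$\Delta^j(1/P)=O(E^{-j+o(1)}/P)$. Leibniz' rule gives
\[
\Delta^j\ln(N!\,\Omega/P)=O(E^{-3-j+o(1)}),\qquad j\le3 .
\]
The temperature computed from $P$ alone is
\[
T_0=\Bigl[\ln\frac{E+3N}{E+1}\Bigr]^{-1}=\frac Y{3N-1}-\frac{3N-1}{12Y}+O(N^3/Y^3),
\qquad Y=E+\frac{3N+1}2 .
\]
This is a convergent Laurent series and may be differenced term by term. The preceding
bound gives $\Delta^j(T-T_0)=O(E^{-2-j+o(1)})$ for $j\le2$. Hence
$1/C=1/(3N-1)+O(E^{-2+o(1)})$ and $D\sim-(3N-1)/(6E^3)<0$. This completes the proof of 1)
to 6).

For 7), put $\Pi=\omega_1\omega_2\omega_3$. Isotropy entered (a) to (c) in three places.
First, we now have $g_k\sim k^2/(2\Pi)$, which divides the limits in (\ref{F}) by $\Pi$
and leaves $\gamma$ and $\rho_*$ unchanged. Second, in the proof of (\ref{arc}), $w^3$
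becomes a product of three factors, with $(\beta,v)$ replaced by
$(\omega_i\beta,\omega_iv)$. The same bounds hold, because $1$ is an integer combination
of the $\omega_i$ and so $\max_i|\sin(\omega_iv/2)|\ge c|v|$. Third, in (c) we take
\[
{\cal E}=E'+\frac N2\sum_i\omega_i,\qquad
p=\frac{e^{-\alpha'+\beta'\sum_i\omega_i/2}}{\Pi\beta'^3},\qquad
G=-\frac{p\beta'^2}{24}\sum_i\omega_i^2+\frac{\Pi p^2\beta'^3}{16}+O(N\chi^2).
\]
The bracket in $\theta''$ becomes $\frac94\Pi Nb^3-\frac13b^2\sum_i\omega_i^2+O(R)$, and
its simple zero gives the stated $T_{\min}$.

Heat capacities of trapped condensates can be measured \cite{Shi}. The feature best suited
to a test is the crossover (\ref{cross}), since it distinguishes an isolated cloud from
one held at fixed temperature. The minimum in 5) is far too shallow to be seen. Any
comparison must use the exact $T_c$ defined above, because its finite-size correction, of
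relative order $N^{-1/3}$, exceeds the width of the critical region. We have not computed
$E_0$ and $N_0$, and the corrections to (\ref{peak}) decay only logarithmically.
Incommensurate frequencies, which require an energy shell of finite width, and
interactions between the atoms remain to be treated.

\end{document}
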